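\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}

\title{Real-Time Concurrent Hashing Needs Superlinear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequential hash table can use linear space and finish every operation in constant time with high probability. We prove that a concurrent table built from read, write and compare-and-swap cannot. Let $p$ processes each insert one key from a universe of size $p^2$ into a set implemented with $S$ registers. The registers may be arbitrarily large, and lookups may take $p^{0.99}$ steps. If $S=O(p)$, a randomized insertion needs $\Omega(\log\log p)$ steps to finish with high probability, even against an oblivious scheduler, and this is tight. A deterministic insertion needs $\Omega(\sqrt{\log p})$ steps in the worst case and $\Omega(\log\log p)$ steps amortized. If $S=p^{1+\varepsilon}$, the optimal costs are $\Theta(\log(1/\varepsilon))$ with randomization and $\Theta(1/\varepsilon)$ without it. Finally, for every universe size, deterministic worst-case constant time is possible exactly when a trie of constant depth fits in memory.
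\end{abstract}

\section{Introduction}

The set, with its insert and lookup operations, is one of the most widely used concurrent objects. Its designers want it to be as small as a sequential table, to tolerate delayed threads, and to finish each operation quickly. The Ctrie of Prokopec, Bagwell and Odersky \cite{ctrie} pursues these goals with single-word compare-and-swap (CAS). It stays compact and avoids resizing pauses, but an operation has to descend through a trie of logarithmic depth. Other non-blocking tables have constant expected cost under various assumptions on contention \cite{splitorder,cachetrie,hi,linprobe}.

For one thread, the goals are compatible. Dietzfelbinger and Meyer auf der Heide \cite{realtime} achieve linear space and constant time per operation with high probability, a guarantee known as \emph{real-time} hashing. It is natural to ask whether a concurrent table can do the same, or whether some depth is unavoidable.

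The standard lower bounds for concurrent objects do not answer this. They concern counters, queues and similar objects, whose operations must learn about many other operations \cite{jayanti,jtt}. Insertions of different keys commute, and with one register per possible key every set operation takes one step. A lower bound for sets therefore has to exploit the shortage of space. To our knowledge, no superconstant step bound caused by concurrency was known for them.

We give such bounds. In the following list, $p$ processes insert one key each, there are $S\ge p$ registers, the universe has size $p^2$, and a lookup running alone takes at most $p^{0.99}$ steps. The contributions are these:

\begin{enumerate}
\item We determine the cost of randomized insertion. To finish with high probability it needs $\Omega(\log\frac{\log p}{\log(2S/p)})$ steps against an oblivious scheduler, which is tight. Real-time hashing thus requires $p^{1+\Omega(1)}$ space (Theorem~\ref{t-rand}).
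\item We show that deterministic insertion needs $\Omega(\min\{\sqrt{\log p},\frac{\log p}{\log(2S/p)}\})$ steps in the worst case. A trie matches this whenever $S\ge p\,2^{\sqrt{\log p}}$ (Theorem~\ref{t-worst}).
\item We prove an amortized bound of $\Omega(\min\{\log\log p,\frac{\log p}{\log(2S/p)}\})$ for deterministic insertion. It assumes no progress condition for insertions, so it covers lock-free designs (Theorem~\ref{t-amort}).
\item For arbitrary universe sizes, we characterize when deterministic worst-case constant time is possible: a constant-depth trie has to fit in memory (Corollary~\ref{c-char}).
\end{enumerate}

Section 2 fixes the model and explains the adversary through examples. Section 3 gives two simple algorithms against which the bounds are measured. Section 4 states the lower bounds and the lemmas behind them, with all proofs in the appendix. Section 5 derives the tradeoffs. Section 6 covers related work, and Section 7 lists what remains open.

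\section{Discussion}

There are $p$ \emph{inserters}, numbered $1,\dots,p$, and one \emph{observer}. They share $S\ge p$ registers, each holding an arbitrary value. Thus $S$ is the size of the address range. A \emph{step} is a read, a write or a CAS on one register. A CAS replaces an expected value by a new one and returns the value it found. A write returns nothing. A step is \emph{trivial} on a value if it leaves that value unchanged. Local computation and local memory are free. Keys come from $[U]=\{0,\dots,U-1\}$, and logarithms are binary.

Only very simple executions are needed. Inserter $j$ has an input $x_j\in[U]\cup\{\bot\}$ and invokes $insert(x_j)$ unless $x_j=\bot$. A \emph{schedule} $\sigma$ is a finite sequence of inserters, and $E(\sigma,x)$ is the execution in which they take steps in this order. Turns of processes with input $\bot$ are skipped. A process whose insertion has returned spends its later turns reading the first register, which affects nothing. An insertion is \emph{$u$-slow} if it takes $u$ steps without returning.

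After $E(\sigma,x)$, the observer runs one $lookup(y)$ alone. Its answer is \emph{correct} if it satisfies two conditions, both implied by linearizability:
\begin{itemize}
\item it is false if no $insert(y)$ was invoked;
\item it is true if some $insert(y)$ has returned.
\end{itemize}
A deterministic implementation has \emph{lookup bound} $t\ge1$ if this lookup always returns a correct answer within $t$ steps. Our bounds are stated in terms of
\[
D=\min\{p/t,\;U/p\}.
\]
Both terms are necessary. If $t\ge p$, every inserter can write its key to its own register and let lookups scan them all. If $U\le p$, a bit vector suffices.

A \emph{randomized} implementation is a deterministic one selected by a random string. The string may describe private coins, ideal hash functions and the initial memory. The implementation has \emph{failure probability} $\eta$ for the bounds $(u,t)$ if the following holds for every fixed $x$, $\sigma$ and $y$. Each given insertion is $u$-slow with probability at most $\eta$, and the lookup fails to return a correct answer within $t$ steps with probability at most $\eta$. Since $x$, $\sigma$ and $y$ are fixed in advance, the adversary is oblivious.

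We now describe how an adversary delays insertions. Suppose that a process is about to CAS a register $r$. If another process changes $r$ just before, the CAS fails and leaves no trace. A write is concealed in the same way by a second write just after it. We call the interfering process a \emph{blocker}.

A first attempt is to restrict the keys so that all processes access the same register, and to spend one blocker on it. This keeps only a $1/S$ fraction of the keys. With $U=p^2$, the keys run out after two steps. We therefore block many registers at once. If $m$ processes are still concealed, a constant fraction of them can block $\Omega(m)$ registers, and the others keep an $\Omega(m/S)$ fraction of their keys.

Blocking alone does not work either. A process may write its key to a private register that nobody else can be made to modify, in the hope that another process will read it and help. We allow such writes and say that the process \emph{owns} the register. We then discard a constant fraction of the processes in each round, so that no survivor ever reads a register owned by another. After $s$ rounds, $p/2^{O(s)}$ processes remain. The total loss of keys over $u$ rounds is a factor of $(S/p)^u\,2^{O(u^2)}$.

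To see why the survivors cannot have finished, note that their keys are still undetermined. If the loss is well below $p/t$, a typical key $y$ remains possible for far more than $t$ survivors. Each of them would have recorded $y$ only in its own registers, and $lookup(y)$ cannot visit them all.

An oblivious adversary can neither choose blockers nor discard processes. It uses random keys and lets a small random sample of the processes move in each round. Sampling protects the owned registers, and chance collisions do the blocking. The surviving fraction is now raised to a constant power in each round, which gives $\log\log p$ rounds.

\section{Algorithms}

The upper bounds use two classical structures with write-once slots. They handle one insertion per inserter and any number of concurrent lookups. Both use the code in Fig.~\ref{f-code} and differ only in \texttt{first} and \texttt{next}.

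\begin{figure}[h]
\begin{verbatim}
def insert(x)   // process j          def lookup(x)
  r = first(x)                          r = first(x)
  loop                                  loop
    e = CAS(r, empty, (x, j))             e = READ(r)
    if e = empty return true              if e = empty return false
    if e.key = x return false             if e.key = x return true
    r = next(r, e, x)                     r = next(r, e, x)
\end{verbatim}
\caption{Operations on write-once slots}
\label{f-code}
\end{figure}

The \emph{trie} is a digital search tree \cite{coffman}. It has a root table of $p$ slots and, for each inserter, a node of $B$ slots. The first slot of $x$ is entry $x\bmod p$ of the root table. If a slot holds $(y,i)$ with $y\ne x$, the search moves to the node of inserter $i$. It takes the slot given by the next base-$B$ digit of $\lfloor x/p\rfloor$.

\begin{proposition}\label{p-trie}
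Let $S\ge3p$ and $B=\lfloor S/p\rfloor-1$. The trie is linearizable, and every operation takes at most $1+\lceil\log_B\lceil U/p\rceil\rceil$ steps.
\end{proposition}

The \emph{cascade} is multilevel hashing in the style of Broder and Karlin \cite{broder}. Round $S$ down to a power of two. Table $i$, for $i=1,\dots,k$, has $S/2^{i+1}$ slots and its own fully random hash function. An operation tries one slot in each table and then continues in a trie with $B=2$.

\begin{proposition}\label{p-cascade}
Let $S\ge256p$ and let $c$ be a constant. For some $k=O(\log(2+\frac{\log p}{\log(S/p)}))$, the cascade is linearizable and wait-free. If $p$ is large and the keys are fixed in advance, each operation takes at most $k$ steps with probability at least $1-p^{-c}$.
\end{proposition}

\section{Lower bounds}

All the bounds use one structure, which describes a family of executions in which some processes have revealed nothing about their keys. This section gives the chain of statements, and the appendix proves them. Fix a deterministic implementation.

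\begin{definition}[Frame]
A \emph{frame of age $s$} consists of a schedule $\sigma$ and the following data.
\begin{itemize}
\item A set $L$ of \emph{hidden} processes, each occurring exactly $s$ times in $\sigma$. Each $j\in L$ has a nonempty key set $X_j\subseteq[U]$ and \emph{owns} a set $O_j$ of registers. The sets $O_j$ are disjoint. A register without an owner is \emph{free}.
\item A fixed input for every other inserter. That process is \emph{exposed} if its input is a key, and \emph{absent} if it is $\bot$.
\end{itemize}
An input vector $x$ is \emph{admissible} if it agrees with the fixed inputs and $x_j\in X_j\cup\{\bot\}$ for all $j\in L$. As $x$ ranges over the admissible vectors, the final configuration of $E(\sigma,x)$ must satisfy three invariants:
\begin{description}
\item[INV1] The state of each process $j$ depends only on $x_j$.
\item[INV2] The value of each register in $O_j$ depends only on $x_j$.
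\item[INV3] The value of each free register does not depend on $x$.
\end{description}
The frame has \emph{density} $\alpha$ if $|X_j|\ge\alpha U$ for all $j\in L$.
\end{definition}

In the \emph{initial frame}, $\sigma$ is empty, all inserters are hidden, $X_j=[U]$ and $O_j=\emptyset$. The following operations clearly preserve the invariants:
\begin{itemize}
\item shrinking $X_j$ to a nonempty subset;
\item exposing $j$ with a key from $X_j$, or making $j$ absent, which in both cases frees $O_j$;
\item letting a hidden process \emph{claim} a free register.
\end{itemize}
By INV1, the next step of $j$ is determined by its key $y$. We denote it by $step(j,y)$.

\begin{lemma}[Extension]\label{l-ext}
Let $\rho$ be a sequence of distinct processes, consisting of all hidden processes and some exposed ones. Suppose that no exposed process in $\rho$ is about to access an owned register. Suppose also that one of the following conditions holds, the same one for all $j\in L$ and $y\in X_j$.
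\begin{description}
\item[(O)] $step(j,y)$ accesses a register in $O_j$.
\item[(T)] $step(j,y)$ accesses a free register. It is trivial on the value that this register has after the steps of the exposed processes that precede $j$ in $\rho$.
\item[(W)] $step(j,y)$ writes to a free register. Some exposed process after $j$ in $\rho$ accesses this register, and the first to do so performs a write.
\end{description}
Then replacing $\sigma$ by $\sigma\rho$ gives a frame of age $s+1$.
\end{lemma}

Let $N(x,y)=1$ if $lookup(y)$, run alone after $E(\sigma,x)$, returns false within $t$ steps. Otherwise let $N(x,y)=0$.

\begin{lemma}[Missed keys]\label{l-miss}
Consider a frame with $m$ hidden processes and density $\alpha$. Choose the hidden inputs $x_j\in X_j$ and a key $y\in[U]$ independently and uniformly. Let $\beta=\Pr[N(x,y)=0]$. Then
\[
\E\sum_{j\in L}N(x,x_j)\ \ge\ m-\frac{m\beta+t}{\alpha}.
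\]
\end{lemma}

\begin{corollary}\label{c-slow}
Let the lookup bound be $t$. Suppose that a frame of age $u$ has $m$ hidden processes and density $\alpha$, with $\alpha m\ge4t$ and $\alpha U\ge4p$. Then for some admissible input, at least $m/2$ insertions are $u$-slow.
\end{corollary}

It remains to build old frames that are still large and dense.

\begin{lemma}[Separation]\label{l-sep}
Every $L_0\subseteq L$ has a subset $L_1$ such that
\[
\sum_{j\in L_1}\ \Pr_{y\in X_j}\bigl[step(j,y)\text{ accesses no register owned by a process in }L_1\setminus\{j\}\bigr]\ \ge\ |L_0|/4 .
\]
\end{lemma}

\begin{lemma}[Blocking]\label{l-block}
Consider a frame of age $s$ with $m$ hidden processes and density $\alpha$. Let $b$ be an integer with $1\le b\le m/128$. There is a frame of age $s+1$ and density $\alpha b/(512S)$ that has either
\begin{enumerate}
\item[(i)] at least $b$ hidden processes and no newly exposed ones, or
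\item[(ii)] at least $m/128$ hidden processes and at most $2b$ newly exposed ones.
\end{enumerate}
\end{lemma}

\begin{theorem}[Worst case]\label{t-worst}
If a deterministic implementation has lookup bound $t$ and no insertion is ever $u$-slow, then
\[
\log D\ \le\ u\log(S/p)+7u^2+17u+3 .
\]
\end{theorem}

\begin{theorem}[Amortized cost]\label{t-amort}
Let a deterministic implementation have lookup bound $t$, and let $u\ge1$ be an integer with
\[
\log D\ \ge\ u\log(S/p)+10(u+1)2^u .
\]
Then there is a nonempty execution of insertions in which at least a quarter of them are $u$-slow.
\end{theorem}

The next bound applies when space is plentiful but keys are long.

\begin{theorem}[Long keys]\label{t-long}
Let a deterministic implementation have lookup bound $t$ and no $u$-slow insertions. Put $k=32^u(t+1)$. If $p\ge k$, then $U<(3S)^{3k}$.
\end{theorem}

For randomized implementations, the inputs are independent uniform keys and the schedule is a sequence of random rounds. In a \emph{round of rate $\pi$}, each inserter is selected independently with probability $\pi$. The selected processes then take one step each, in uniformly random order.

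The frame now exists only in the analysis. We fix the random string and gradually reveal information $\Sigma$ about the keys and the rounds so far. A frame determined by $\Sigma$ is \emph{faithful} if three conditions hold. Its schedule consists of the rounds so far. Every process that is not hidden is exposed with its actual key. Given $\Sigma$, the hidden keys are independent and uniform on their sets $X_j$.

\begin{lemma}[Random round]\label{l-rand}
Consider a faithful frame of age $s$ with exactly $m\ge1$ hidden processes and density $\alpha$. Let $\gamma=(m/(1024S))^3$, and let the next round have rate $\pi=m/(64p)$. With probability at least $\gamma$ given $\Sigma$, revealing further information yields a faithful frame of age $s+1$ with exactly $\lceil\gamma m\rceil$ hidden processes and density $\gamma^2\alpha$.
\end{lemma}

\begin{theorem}[Randomized cost]\label{t-rand}
If a randomized implementation has failure probability $\eta$ for the bounds $(u,t)$, then
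\[
\max\{\eta,\ 1/D\}\ \ge\ \frac18\Bigl(\frac{p}{1024\,S}\Bigr)^{3\cdot4^u}.
\]
\end{theorem}

\section{Tradeoffs}

Fix $\kappa>0$. Suppose that $p^{1+\kappa}\le U\le p^{O(1)}$, $t\le p^{1-\kappa}$ and, for randomized implementations, $\eta\le p^{-\kappa}$. Then $\log D=\Theta(\log p)$. Solving Theorems \ref{t-worst}, \ref{t-amort} and \ref{t-rand} for $u$ and comparing with Section 3 gives Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
 & $S=Cp$ & $S=p^{1+\varepsilon}$\\ \hline
randomized, high probability & $\Theta(\log\log p)$ & $\Theta(\log(1/\varepsilon))$\\
deterministic, worst case & $\Omega(\sqrt{\log p})$, \ $O(\log p)$ & $\Theta(1/\varepsilon)$\\
deterministic, amortized & $\Omega(\log\log p)$, \ $O(\log p)$ & $\Theta(1/\varepsilon)$
\end{tabular}
\caption{Steps per insertion, for constants $C\ge256$ and small $\varepsilon>0$, as $p\to\infty$}
\label{tab}
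\end{table}

The randomized bound is tight up to constants for all $S\ge256p$. The worst-case bound is tight for $S\ge p\,2^{\sqrt{\log p}}$, and the amortized bound for $S\ge p^{1+1/\log\log p}$.

With polynomial space the trie is almost exactly optimal. Take $U=p^2$, $S=p^{1+\varepsilon}$ and $t=p^{o(1)}$. For large $p$, Theorem~\ref{t-worst} gives $u\ge\lceil1/\varepsilon\rceil$, while the trie takes at most $\lfloor1/\varepsilon\rfloor+2$ steps. No deterministic algorithm saves more than two steps, even with unbounded registers.

Combining Theorems \ref{t-worst} and \ref{t-long} removes the restriction on the universe.

\begin{corollary}[Constant time]\label{c-char}
Let $U\ge2p$ and $S\ge3p$ be functions of $p$. A deterministic implementation with $O(1)$ worst-case steps per insertion and lookup exists if and only if $\log(U/p)=O(\log(S/p))$.
\end{corollary}

The executions above contain at most $p$ keys. The bounds in the first column of the table therefore apply to every table that stores $n$ keys in $O(n+p)$ registers, including resizable ones. For larger $n$, they show that a constant-time table cannot do without an additive term $p^{1+\Omega(1)}$ in a space bound that holds for all $n$. They also hold for load-linked/store-conditional in place of CAS, because unbounded registers simulate it step for step by tagging every stored value.

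\section{Related work}

Split-ordered lists \cite{splitorder}, Ctries \cite{ctrie} and cache-tries \cite{cachetrie} are lock-free and grow incrementally. Fatourou, Kallimanis and Ropars \cite{fkr} give a wait-free resizable table. Attiya et al.\ \cite{hi} and Attiya, Oshman and Schiller \cite{linprobe} give lock-free open addressing whose expected amortized cost is constant up to the contention on a key. The impossibility result in \cite{hi} concerns the cell size of history-independent tables rather than step complexity.

Sequential dictionaries are much faster than our bounds permit. Besides real-time hashing \cite{realtime}, there is the deterministic linear-space structure of Andersson and Thorup \cite{exptree}, which takes $O((\log\log n)^2)$ worst-case time on polynomial universes. Theorem~\ref{t-worst} thus separates sequential from concurrent sets. A recent preprint \cite{needrand} proves superconstant amortized cell-probe bounds for deterministic sequential dictionaries. For $n^{1+\varepsilon}$ cells and keys of about $2\log n$ bits, its bound is $\Omega(\log\log(1/\varepsilon))$, against $\Theta(1/\varepsilon)$ here. That result depends on the word size, and ours depend on concurrency.

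On a synchronous CRCW PRAM, dictionary operations take $O(\log^* n)$ time in linear space \cite{gmv}. The cost in Theorem~\ref{t-rand} is therefore due to asynchrony. Its closest predecessors are two $\Omega(\log\log n)$ bounds. Gil, Meyer auf der Heide and Wigderson \cite{treemodel} prove one in a tree model of hashing. Alistarh, Aspnes, Giakkoupis and Woelfel \cite{renaming} prove one for loose renaming from test-and-set. We take from them the idea of rounds in which the colliding population decays doubly exponentially. Our setting also allows processes to exchange unbounded information and to help each other, and an insertion need not acquire any location of its own.

Jayanti \cite{jayanti}, Jayanti, Tan and Toueg \cite{jtt}, and Hendler and Khait \cite{khait} bound the step complexity of counters and related objects. Ordering the steps of a round to limit information flow comes from \cite{jayanti}. Keeping processes invisible and erasing those that conflict is a technique from mutual exclusion bounds \cite{andersonkim}. Chlebus and Kowalski \cite{chlebus} apply the pigeonhole principle to initial names, as Theorem~\ref{t-long} does to keys. Fixing many cells at once to obtain a dependence on $\log(S/p)$ is familiar from static cell-probe bounds \cite{pt,ptw}. What frames add is a way to combine these devices while a large set of keys stays open for every hidden process.

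\section{Conclusion}

With read, write and CAS, a concurrent set cannot have both linear space and real-time insertions. The randomized time-space tradeoff is determined up to constant factors. The deterministic worst-case tradeoff is determined for polynomial universes once $S\ge p\,2^{\sqrt{\log p}}$, and there the trie is optimal.

The deterministic problem in linear space is not settled. The worst-case cost lies between $\sqrt{\log p}$ and $\log p$, and the amortized cost between $\log\log p$ and $\log p$. Our algorithms match the lower bounds only for the insert-only problem on which those bounds are proved. The proofs also do not cover fetch-and-add, which makes the problem trivial on unbounded registers. Whether it permits real-time hashing with words of logarithmic size is a natural next question.

\begin{thebibliography}{99}\small
\bibitem{renaming} D. Alistarh, J. Aspnes, G. Giakkoupis, P. Woelfel. Randomized loose renaming in $O(\log\log n)$ time. PODC 2013.
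\bibitem{andersonkim} J. Anderson, Y.-J. Kim. An improved lower bound for the time complexity of mutual exclusion. Distributed Computing 15, 2002.
\bibitem{exptree} A. Andersson, M. Thorup. Dynamic ordered sets with exponential search trees. J. ACM 54(3), 2007.
\bibitem{hi} H. Attiya, M. Bender, M. Farach-Colton, R. Oshman, N. Schiller. History-independent concurrent hash tables. STOC 2025.
\bibitem{linprobe} H. Attiya, R. Oshman, N. Schiller. Space-efficient lock-free linear-probing hash table. arXiv:2606.17315.
\bibitem{broder} A. Broder, A. Karlin. Multilevel adaptive hashing. SODA 1990.
\bibitem{chlebus} B. Chlebus, D. Kowalski. Asynchronous exclusive selection. arXiv:1512.09314.
\bibitem{coffman} E. Coffman, J. Eve. File structures using hashing functions. Comm. ACM 13(7), 1970.
\bibitem{needrand} Constant-time dynamic dictionaries need randomness. Preprint, arXiv:2612.15100.
\bibitem{realtime} M. Dietzfelbinger, F. Meyer auf der Heide. A new universal class of hash functions and dynamic hashing in real time. ICALP 1990.
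\bibitem{fkr} P. Fatourou, N. Kallimanis, T. Ropars. An efficient wait-free resizable hash table. SPAA 2018.
\bibitem{gmv} J. Gil, Y. Matias, U. Vishkin. Towards a theory of nearly constant time parallel algorithms. FOCS 1991.
\bibitem{treemodel} J. Gil, F. Meyer auf der Heide, A. Wigderson. The tree model for hashing: lower and upper bounds. SIAM J. Comput. 25(5), 1996.
\bibitem{khait} D. Hendler, V. Khait. Complexity tradeoffs for read and update operations. PODC 2014.
\bibitem{jayanti} P. Jayanti. A time complexity lower bound for randomized implementations of some shared objects. PODC 1998.
\bibitem{jtt} P. Jayanti, K. Tan, S. Toueg. Time and space lower bounds for nonblocking implementations. SIAM J. Comput. 30(2), 2000.
\bibitem{ptw} R. Panigrahy, K. Talwar, U. Wieder. Lower bounds on near neighbor search via metric expansion. FOCS 2010.
\bibitem{pt} M. P\u{a}tra\c{s}cu, M. Thorup. Time-space trade-offs for predecessor search. STOC 2006.
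\bibitem{cachetrie} A. Prokopec. Analysis of concurrent lock-free hash tries with constant-time operations. arXiv:1712.09636.
\bibitem{ctrie} A. Prokopec, P. Bagwell, M. Odersky. Cache-aware lock-free concurrent hash tries. arXiv:1709.06056.
\bibitem{splitorder} O. Shalev, N. Shavit. Split-ordered lists: lock-free extensible hash tables. J. ACM 53(3), 2006.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Frames}

\begin{proof}[Proof of Lemma~\ref{l-ext}]
Each process takes at most one step in $\rho$, so by INV1 that step is determined by its input. Consider the \emph{reference run} of $\rho$, in which only the exposed processes move. They access only free registers. By INV3, their responses and all values of free registers in this run are independent of $x$. We compare the real run with it.

Under (O), a hidden process $j$ accesses a register in $O_j$, which nobody else accesses. By INV2, its response and the new value depend only on $x_j$. The free registers behave as in the reference run.

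Under (T), induction along $\rho$ shows that every free register always has its reference value, since the hidden steps are trivial on those values. Each response is therefore determined by the step itself. Owned registers are not accessed.

Under (W), the hidden steps return nothing and owned registers are not accessed. A free register can differ from its reference value only between a hidden write and the next exposed step on it. That step exists and is a write, so it returns nothing and restores the reference value. All exposed steps thus receive their reference responses, and all free registers end with their reference values.

In each case INV1--3 hold after $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-miss}]
Let $H_j(x,y)=1$ if $N(x,y)=1$ and the lookup accesses $O_j$, and let $H_j(x,y)=0$ otherwise. The sets $O_j$ are disjoint, so $\sum_jH_j(x,y)\le t$.

Suppose that $y\in X_j$, $N(x,y)=1$ and $H_j(x,y)=0$. Let $x'$ be $x$ with $x_j$ replaced by $y$. By INV2 and INV3, the memories after $E(\sigma,x)$ and $E(\sigma,x')$ differ only in $O_j$. The lookup behaves identically in both, so $N(x',y)=1$.

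If $y$ is uniform on $X_j$, then $(x',y)$ has the same distribution as $(x,x_j)$. Conditioning a uniform $y\in[U]$ on $y\in X_j$ increases probabilities by a factor of at most $1/\alpha$. Hence
\[
\Pr[N(x,x_j)=0]\ \le\ \Pr[N(x,y)=0\text{ or }H_j(x,y)=1\mid y\in X_j]\ \le\ (\beta+\E H_j)/\alpha .
\]
Summing over $j\in L$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-slow}]
We have $N(x,y)=1$ unless $y$ is one of the inputs, so $\beta\le p/U$. By Lemma~\ref{l-miss}, some $x$ has $N(x,x_j)=1$ for at least $m/2$ hidden processes $j$. Each of them has had $u$ turns. None has returned, since the lookup is correct.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-sep}]
Put each process of $L_0$ into $L_1$ independently with probability $1/2$. The register accessed by $step(j,y)$ has at most one owner. So with probability at least $1/4$, process $j$ is in $L_1$ and no other member of $L_1$ owns this register. The expected value of the sum is at least $|L_0|/4$.
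\end{proof}

\subsection{Deterministic bounds}

\begin{definition}[Kinds]
Suppose that $step(j,y)$ accesses $O_j$ or a free register. Its \emph{kind} is \emph{own} in the first case. In the second case it is \emph{trivial} if the step is trivial on the current value of the register. Otherwise it is \emph{write} or \emph{CAS}, according to the instruction.
\end{definition}

A step of kind CAS expects the current value and would change it.

\begin{proof}[Proof of Lemma~\ref{l-block}]
Apply Lemma~\ref{l-sep} with $L_0=L$ and make the processes of $L\setminus L_1$ absent. Give the pair $(j,y)$ weight $1/|X_j|$. The pairs that have a kind weigh at least $m/4$, so some kind has weight at least $m/16$. Each process has total weight 1. Hence at least $m/32$ processes have weight at least $1/32$ in this kind.

Keep these processes, shrink their key sets to this kind, and make the other hidden processes absent. There are now $n\ge m/32\ge4b$ hidden processes, with density $\alpha/32$. If the kind is own or trivial, let all of them take a step. Lemma~\ref{l-ext} applies with (O) or (T), and (ii) holds.

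Now let the kind be write or CAS. Let $w_j(r)$ be the fraction of keys in $X_j$ whose step accesses $r$, and let $w_j(R)=\sum_{r\in R}w_j(r)$. Put $\delta=b/(16S)\le1/2$. Take a maximal matching between processes and registers, using only pairs with $w_j(r)\ge\delta$.

Suppose that the matching has at least $b$ pairs. Each matched process claims its register and keeps only the keys that access it. Make the unmatched ones absent. Lemma~\ref{l-ext} applies with (O), and (i) holds.

Otherwise, let $R$ be the set of matched registers, and call each matched process the \emph{blocker} of its register. By maximality, every other process $j$ has $w_j(r)<\delta$ for all $r\notin R$. Call a process that is not a blocker \emph{covered} if $w_j(R)\ge\delta$, and \emph{uncovered} otherwise.

Repeat the following while more than $n/4$ processes are uncovered. Their total weight outside $R$ exceeds $(1-\delta)n/4\ge n/8$, so some $r\notin R$ receives more than $n/(8S)$ of it. Add $r$ to $R$, and make an uncovered process with $w_j(r)>0$ its blocker.

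A process contributes to these amounts only while $w_j(R)<\delta$, and each contribution is less than $\delta$. Its total contribution is thus less than $2\delta$. The number of repetitions is therefore less than
\[
\frac{2\delta n}{n/(8S)}=16\delta S=b .
\]
At the end there are fewer than $2b\le n/2$ blockers and at most $n/4$ uncovered processes. So at least $n/4\ge m/128$ processes are covered.

Expose each blocker with a key whose step accesses its register. Shrink each covered process to the keys whose step accesses $R$, and make the uncovered ones absent. If the kind is write, schedule the hidden processes and then the blockers, so that (W) holds. If the kind is CAS, schedule the blockers first. Every register in $R$ then changes exactly once. Every hidden CAS expects the old value, so (T) holds. This gives (ii).

In all cases the new density is at least $\alpha\delta/32=\alpha b/(512S)$.
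\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-worst}]
If $p<128^u$, then $\log D\le\log p<7u$. Otherwise let $k=\lfloor p/128^u\rfloor\ge p/(2\cdot128^u)$. Starting from the initial frame, apply Lemma~\ref{l-block} with $b=128^{u-1}k,\ 128^{u-2}k,\ \dots,\ k$. There are at least $128b$ hidden processes before each application and at least $b$ after it.

The result is a frame of age $u$ with at least $k$ hidden processes and density
\[
\alpha=\Bigl(\frac{k}{512S}\Bigr)^u\ \ge\ (p/S)^u\,2^{-7u^2-10u}.
\]
No insertion is $u$-slow, so Corollary~\ref{c-slow} gives $\alpha k<4t$ or $\alpha U<4p$. In both cases $D<4p/(\alpha k)\le2^{7u+3}/\alpha$. Taking logarithms finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-amort}]
Let $G_s=512^{2^{u-s}-1}$, so that $G_u=1$ and $G_s=512\,G_{s+1}^2$. The hypothesis implies $p\ge D\ge G_0$. Put $e_0=\lfloor p/G_0\rfloor\ge p/(2G_0)$.

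We maintain a frame of age $s$ and an integer $e_s\ge e_0$ such that at most $e_s$ processes are exposed and at least $G_se_s$ are hidden. The initial frame qualifies. Given such a frame, apply Lemma~\ref{l-block} with $b=G_{s+1}e_s\le G_se_s/128$. In case (i), take $e_{s+1}=e_s$. In case (ii), take $e_{s+1}=3b\ge e_s+2b$. The number of hidden processes is then at least $G_se_s/128=4G_{s+1}b\ge G_{s+1}e_{s+1}$.

The final frame has $m\ge e_0$ hidden processes and at most $m$ exposed ones. Since $b\ge e_0$ in every round, it has density
\[
\alpha=\Bigl(\frac{e_0}{512S}\Bigr)^u\ \ge\ (p/S)^u\,2^{-u(9\cdot2^u+1)} .
\]
Also $4p/e_0\le8G_0\le2^{9\cdot2^u}$. The hypothesis therefore gives $D\ge4p/(\alpha e_0)$, which implies $\alpha m\ge4t$ and $\alpha U\ge4p$. By Corollary~\ref{c-slow}, some admissible input makes $m/2$ insertions $u$-slow. At most $2m$ insertions are invoked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-long}]
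Suppose that $U\ge(3S)^{3k}$. Make all but $k$ processes absent. We maintain a frame of age $s$ with exactly $m_s=32^{u-s}(t+1)$ hidden processes, all having the same key set $X$.

Consider one round and write $m=m_s$. By the pigeonhole principle, we can shrink $X$ by a factor of at most $S^m$ so that the register accessed by each hidden process does not depend on its key. By Lemma~\ref{l-sep}, we can keep at least $m/4$ processes, making the others absent, so that each accesses an own or a free register. Shrink $X$ by a further factor of at most $3^m$ so that the kind of each step does not depend on the key. Keep $m/16$ processes of one kind and make the others absent.

If the kind is own or trivial, apply Lemma~\ref{l-ext} directly. Otherwise there are two cases. If the steps access at least $m/32$ different registers, keep one process per register and let it claim that register. If they access fewer, expose one blocker per register and order the round as in Lemma~\ref{l-block}. In every case at least $m/32$ processes stay hidden and $X$ does not shrink again. Make any surplus processes absent.

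Since $\sum_sm_s\le2k$, the final frame has $|X|\ge(3S)^k>k$. Give the $t+1$ hidden processes arbitrary keys from $X$, and choose $y\in X$ that is nobody's input. Then $lookup(y)$ returns false within $t$ steps, so it avoids $O_j$ for some hidden $j$. It still returns false when $x_j$ is replaced by $y$. In that execution the insertion of $j$ is $u$-slow, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-char}]
Sufficiency is Proposition~\ref{p-trie}. Conversely, let $u,t=O(1)$. Theorem~\ref{t-worst} gives
\[
\min\{\log p,\ \log(U/p)\}=O(\log(S/p)).
\]
If the minimum is $\log(U/p)$, we are done. Otherwise $\log S=\log p+\log(S/p)=O(\log(S/p))$, and Theorem~\ref{t-long} gives $\log U=O(\log S)$ for large $p$.
\end{proof}

\subsection{Randomized bound}

Information about keys is revealed in only two ways. To \emph{expose} $j$, we reveal $x_j$. To \emph{test} $j$ against a set $Y\subseteq X_j$ determined by the information so far, we reveal whether $x_j\in Y$. If it is, we shrink $X_j$ to $Y$, and otherwise we expose $j$. Both actions leave the remaining hidden keys independent and uniform on their sets. Revealing the selected processes and their order in a new round does so too.

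\begin{proof}[Proof of Lemma~\ref{l-rand}]
All probabilities are conditional on $\Sigma$. For every inserter $i$, hidden or exposed, let $w_i(r)$ be the probability that its next step accesses $r$. Let $\ell(r)=\sum_iw_i(r)$, so that $\sum_r\ell(r)=p$. We extend such functions to sets of registers by summing.

The sets $O_j$ are disjoint, so $L_0=\{j\in L:\ell(O_j)\le2p/m\}$ has at least $m/2$ members. Take $L_1\subseteq L_0$ from Lemma~\ref{l-sep} and put $\lambda(r)=\sum_{j\in L_1}w_j(r)$. Call a register \emph{open} if no member of $L_1$ owns it.

For $j\in L_1$, let $Q_j$ be the set of open registers with $w_j(r)>\lambda(r)/2$, and let $P_j=O_j\cup Q_j$. The sets $P_j$ are disjoint. Let $R$ be the set of open registers that lie in no $Q_j$. Since $\lambda(Q_j)\le2w_j(Q_j)$, Lemma~\ref{l-sep} gives
\[
\frac m8\ \le\ \sum_{j\in L_1}\bigl(w_j(O_j)+\lambda(Q_j)\bigr)+\lambda(R)\ \le\ 2\sum_{j\in L_1}w_j(P_j)+\lambda(R).
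\]
So $\sum_jw_j(P_j)\ge m/32$ or $\lambda(R)\ge m/16$. All of these objects depend only on $\Sigma$.

Reveal the set $A$ of selected processes and their order $\rho$. Expose all hidden processes outside $L_1\cap A$, which makes all open registers free. In each of the two cases we will build a frame of age $s+1$, testing each process at most twice. We will show that its expected number of hidden processes is at least
\begin{equation}\label{e-goal}
\frac{\pi^2m^2}{2^{15}S}\ \ge\ \frac{m^4}{2^{27}S^3}\ \ge\ 4\gamma m .
\end{equation}

\medskip\noindent\emph{Case 1: $\sum_jw_j(P_j)\ge m/32$.}
Each hidden $j$ claims $Q_j$ and is tested against the keys whose step accesses $P_j$. After these tests, any other member of $A$ that accesses $P_j$ is exposed, so we know whether one exists. If so, expose $j$. A process exposed in this last phase accesses its own set $P_j$ and no other. Lemma~\ref{l-ext} now applies with (O).

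A process $j\in L_1$ stays hidden exactly when it is selected, its step accesses $P_j$, and no other selected process accesses $P_j$. The expected number of such processes is at least
\[
\sum_{j\in L_1}\bigl(\pi w_j(P_j)-\pi^2\ell(P_j)\bigr)\ \ge\ \pi\Bigl(\frac m{32}-\pi p\Bigr)=\frac{\pi m}{64},
\]
which exceeds the left side of \eqref{e-goal}.

\medskip\noindent\emph{Case 2: $\lambda(R)\ge m/16$.}
Call $j$ \emph{eligible} if $j\in L_1\cap A$, its step accesses $R$, and no selected process accesses $O_j$. Eligibility does not depend on the order $\rho$. An ordered pair $(j,j')$ of eligible processes is a \emph{couple} if both access the same register and $j'$ is the next process after $j$ to access it in this round.

We first count couples. Fix distinct $j,j'\in L_1$ and $r\in R$. With probability $\pi^2w_j(r)w_{j'}(r)$, both are selected and both access $r$. Condition on this event, which is independent of the keys and the selection of all other processes. Some selected process accesses $O_j\cup O_{j'}$ with probability at most $\pi\cdot4p/m=1/16$. The number $K$ of other selected processes that access $r$ has mean at most $\pi\ell(r)$. It therefore exceeds $\ell(r)$ with probability at most $\pi\le1/64$.

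So with probability at least $1/2$, both processes are eligible and $K\le\ell(r)$. Given $K$, the order makes $(j,j')$ a couple with probability $1/(K+2)$. For $r\in R$ we have
\[
\sum_{j\ne j'}w_j(r)w_{j'}(r)=\sum_jw_j(r)\bigl(\lambda(r)-w_j(r)\bigr)\ge\lambda(r)^2/2 .
\]
By the Cauchy--Schwarz inequality, the expected number of couples is at least
\begin{equation}\label{e-couples}
\frac{\pi^2}4\sum_{r\in R}\frac{\lambda(r)^2}{\ell(r)+2}\ \ge\ \frac{\pi^2}4\cdot\frac{\lambda(R)^2}{p+2S}\ \ge\ \frac{\pi^2m^2}{2^{12}S}.
\end{equation}

Call a couple \emph{good} if one of its steps is trivial in the actual execution, or if both are writes. Exchanging the positions of $j$ and $j'$ in $\rho$ preserves probability and turns the couple $(j,j')$ into the couple $(j',j)$. It does not change the value $v$ that the register has just before the two steps. At least one of the two orders is good:
\begin{itemize}
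\item If one of the steps is trivial on $v$, put it first.
\item If both are writes, either order is good.
\item Otherwise both steps would change $v$, and one is a CAS that expects $v$. Put this CAS second, where it fails.
\end{itemize}
Hence, in expectation, at least half of the couples are good.

Let $Z_T$ count the eligible processes whose step is trivial in the actual execution. Let $Z_W$ count the eligible processes whose step is a write such that the next step on the same register in this round is also a write. A process belongs to at most two couples, so there are at most $2(Z_T+Z_W)$ good couples. By \eqref{e-couples}, one of $\E Z_T$ and $\E Z_W$ is at least $\pi^2m^2/(2^{15}S)$. Which one it is depends only on $\Sigma$.

We now build the frame. Test each hidden process against the keys whose step accesses $R$. Then expose every $j$ such that a selected process accesses $O_j$. This is known, because the hidden processes access $R$, which is disjoint from $O_j$. The hidden processes are now exactly the eligible ones, and no selected process accesses an owned register. The remainder depends on which expectation is large.

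\emph{If $\E Z_T$ is large,} go through $\rho$ from first to last. Test each hidden $j$ against the keys that satisfy (T). All earlier processes have been dealt with, so this set is known. By induction, the earlier processes that stayed hidden changed nothing. Thus $j$ stays hidden exactly when its actual step is trivial. Lemma~\ref{l-ext} applies with (T), and $Z_T$ processes stay hidden.

\emph{If $\E Z_W$ is large,} go through $\rho$ from last to first. Test each hidden $j$ against the keys that satisfy (W). All later processes have been dealt with, so this set is known. Suppose that $j$ is counted by $Z_W$, and let $j'$ be the next process to access its register. If $j'$ is exposed, then $j$ passes the test. If $j'$ stayed hidden, the first exposed access to this register after $j'$ is a write, and again $j$ passes. Lemma~\ref{l-ext} applies with (W), and at least $Z_W$ processes stay hidden.

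\medskip\noindent\emph{Density.}
In both cases we have reached the bound \eqref{e-goal}. Now expose every hidden process whose key set shrank to less than $\gamma^2$ times its size before the round. Such a process passed one of its at most two tests against a set of relative size less than $\gamma$. Given the information available at a test, this happens with probability less than $\gamma$. So in expectation at most $2\gamma m$ processes are lost, and at least $2\gamma m$ remain.

At most $m$ processes ever remain. Hence at least $\gamma m$ remain with probability at least $\gamma$. In that event, expose the surplus to leave exactly $\lceil\gamma m\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-rand}]
Define $m_0=p$, $\xi_s=m_s/(1024S)$, $\gamma_s=\xi_s^3$ and $m_{s+1}=\lceil\gamma_sm_s\rceil$. Then $\xi_{s+1}\ge\xi_s^4$. With $\theta=\xi_0^{4^u}$ we get
\[
\prod_{s<u}\gamma_s\ \ge\ \xi_0^{4^u-1}\ \ge\ \theta .
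\]
The adversary chooses independent uniform inputs $x$, an independent uniform key $y$, and $u$ rounds with rates $m_0/(64p),\dots,m_{u-1}/(64p)$. None of this depends on the random string, so the guarantee $\eta$ holds on average over these choices.

For each string, apply Lemma~\ref{l-rand} up to $u$ times, starting from the initial frame. Let $G$ be the event that all applications succeed. Then $\Pr[G]\ge\theta$. On $G$ we have a faithful frame of age $u$ with $m=m_u\ge\theta p$ hidden processes and density $\theta^2$.

Let $M=\sum_{j\in L}N(x,x_j)$ on $G$, and $M=0$ otherwise. If $j$ is hidden and $N(x,x_j)=1$, then either the insertion of $j$ is $u$-slow or $lookup(x_j)$ is incorrect. For each fixed $j$, each of these events has probability at most $\eta$. Therefore $\E M\le2\eta p$.

For the opposite inequality, apply Lemma~\ref{l-miss} conditionally on the string and on $\Sigma$, and then average. If $N(x,y)=0$, then $y$ is an input or the lookup fails. So this event has overall probability at most $p/U+\eta$, and
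\[
\E M\ \ge\ \Pr[G]\Bigl(m-\frac t{\theta^2}\Bigr)-\frac m{\theta^2}\Bigl(\eta+\frac pU\Bigr).
\]
Suppose that $\eta$, $t/p$ and $p/U$ are all less than $\theta^3/8$. Then $t/\theta^2\le\theta p/8\le m/8$, and
\[
2\eta p\ \ge\ \E M\ \ge\ \tfrac78\theta m-\tfrac14\theta m\ \ge\ \tfrac58\theta^2p .
\]
This contradicts $\eta<\theta^3/8$. Hence $\max\{\eta,1/D\}\ge\theta^3/8$, as claimed.
\end{proof}

\subsection{Upper bounds}

In both structures, a slot never changes after it is filled. All operations on a key $x$ therefore follow the same path, and they pass only slots that hold other keys. So $x$ is stored at most once, at the first slot on this path that holds no other key. Linearizing every operation at its last step gives a legal sequential history.

\begin{proof}[Proof of Proposition~\ref{p-trie}]
The trie uses $p+pB\le S$ registers. The node of inserter $i$ is reached only through the one slot that $i$ filled. Hence all keys that reach a given slot at depth $d$ agree modulo $p$ and in the first $d$ digits of $\lfloor x/p\rfloor$. At depth $\lceil\log_B\lceil U/p\rceil\rceil$ only one key can reach a slot, so the operation ends there at the latest.
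\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-cascade}]
After rounding, $S\ge128p$. The tables, of sizes $S_i=S/2^{i+1}$, and the final trie fit into $S$ registers. The trie ensures wait-freedom.

Fix an operation on a key $x$. Let $Z_1$ consist of $x$ and all inserted keys. Let $Z_{i+1}$ be the set of keys in $Z_i$ that share their slot in table $i$ with another key in $Z_i$. By induction, under any schedule, only keys in $Z_i$ reach table $i$.

Put $z_1=2p$ and $z_{i+1}=\max\{4z_i^2/S_i,\sqrt p\}$. Suppose that $|Z_i|\le z_i$, and hash its keys one at a time. Each lands on an earlier key with probability at most $z_i/S_i$, and $|Z_{i+1}|$ is at most twice the number that do. By a Chernoff bound, $|Z_{i+1}|\le z_{i+1}$ except with probability $e^{-\sqrt p/12}$.

The loads $q_i=z_i/S_i$ satisfy $8q_{i+1}=\max\{(8q_i)^2,\ 8\sqrt p/S_{i+1}\}$. So for large $p$ and $i=O(\log\log p)$,
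\[
8q_i\ \le\ \max\bigl\{(64p/S)^{2^{i-1}},\ p^{-1/3}\bigr\}.
\]
After $O(\log(2+\frac{\log p}{\log(S/p)}))$ tables, the loads are at most $p^{-1/3}$. From then on, given the earlier hash functions and $|Z_i|\le z_i$, the key $x$ collides in table $i$ with probability at most $p^{-1/3}$. Adding $\lceil3c\rceil+3$ further tables makes the total failure probability at most $p^{-c}$.
\end{proof}

\end{document}
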